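\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Infl}{Inf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Kth}{\mathrm{K}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\Rep}{\mathrm{R}}
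\newcommand{\unit}{\mathbf{1}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}

\begin{document}

\title[Bott periodicity and the spectrum of KK-theory]{Bott periodicity and the spectrum of equivariant Kasparov theory for groups of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Dell'Ambrogio and Meyer proved that, for a group of prime order, the
  Balmer spectrum of the compact objects in the equivariant bootstrap
  category is the Zariski spectrum of the representation ring.  We give
  a short proof based on Bott periodicity and the structure of modules
  over a principal ideal domain.
\end{abstract}

\subjclass[2020]{19K35, 19L47, 18G80}
\keywords{Equivariant Kasparov theory, Balmer spectrum, Euler class}

\maketitle

\section{Introduction and results}
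\label{sec:intro}

Let $G$ be a finite group.  The separable $G$-C*-algebras, with the
equivariant Kasparov groups as morphisms, form a tensor triangulated
category~$\KK^G$ (see \cite{MN06}).  The orbit algebras $\Cont(G/H)$
generate a thick subcategory $\Cell(G)^c$, whose objects are the
\emph{compact $G$-cell algebras} of~\cite{Del14}.  Its thick tensor
ideals are governed by its spectrum in the sense of
Balmer~\cite{Bal05}, and this space comes with a continuous comparison
map
\[
  \rho_G\colon \Spc \Cell(G)^c \longrightarrow \Spec \Rep(G)
\]
to the Zariski spectrum of the complex representation ring.  For the
trivial group, $\rho_G$ is a homeomorphism by~\cite{Del10}.  The first
equivariant case is due to Dell'Ambrogio and Meyer
\cite[Thm.\,1.1]{DM21}:

\begin{Thm}[See Section~\ref{sec:spc}]
  \label{Thm:main}
  If $G=\bbZ/p\bbZ$ with $p$ prime, then $\rho_G$ is a homeomorphism.
\end{Thm}

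The purpose of this article is to give a short and elementary proof of
this theorem.  We do so by writing down all the primes.  Regard the
ordinary K-theory $\Kth_*(A)$ of a $G$-C*-algebra as an
$\Rep(G)$-module through the dimension map $\Rep(G)\to\bbZ$.

\begin{Thm}[See Section~\ref{sec:spc}]
  \label{Thm:primes}
  Let $G=\bbZ/p\bbZ$, let $\cat P\in\Spc\Cell(G)^c$, and put
  $\gp=\rho_G(\cat P)$.  Then
  \[
    \cat P=\{A\in\Cell(G)^c \mid
    \Kth^G_*(A)_\gp=0 \text{ and } \Kth_*(A)_\gp=0\}.
  \]
\end{Thm}

The category $\Cell(G)^c$ is rigid \cite[Prop.\,2.9]{Del14} and
$\Rep(G)$ is Noetherian.  Balmer's classification
\cite[Thm.\,4.10]{Bal05} therefore takes the following form, where
$\Supp$ denotes the support of an $\Rep(G)$-module.

\begin{Cor}
  For $G=\bbZ/p\bbZ$, the assignment
  \[
    S\longmapsto
    \{A\mid \Supp(\Kth^G_*(A)\oplus\Kth_*(A))\subseteq S\}
  \]
  is a bijection from the specialization closed subsets of
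  $\Spec\Rep(G)$ to the thick tensor ideals of $\Cell(G)^c$.
\end{Cor}

We know of two earlier routes to Theorem~\ref{Thm:main}.  The original
one splits the spectrum into two pieces, following~\cite{BS17}.  One
piece is described by exhibiting restriction as a separable
extension~\cite{BDS15}.  The other is the spectrum of a quotient
category.  The endomorphism ring of its unit is computed with K\"ohler's
universal coefficient theorem~\cite{Koe10} and Meyer's structure theory
for modules over K\"ohler's ring~\cite{Mey21}, and then the regularity
criterion of~\cite{DS16} applies.  The topology is supplied by a
continuous section of~$\rho_G$, for which \cite{DM21} refers
to~\cite{Del10}.  (The extension in~\cite{DM24} to groups whose
nontrivial elements have prime order takes Theorem~\ref{Thm:main} as an
input.)

The second route passes through homotopy theory and covers all finite
groups.  Bunke and D\"unzinger~\cite{BD26} use parametrized
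$\infty$-categories to identify the bootstrap class with the modules
over the genuine $G$-spectrum $KU_G$.  The spectrum of the compact
modules had been determined by Barthel, Castellana, Heard, Naumann and
Pol \cite[\S8]{BCHNP}, by means of geometric fixed points and,
again,~\cite{DS16}.

Our proof is for groups of prime order and uses none of these results,
not even the case of the trivial group.  It involves no universal
coefficient theorem and no quotient or module category.  Apart from the
formal properties of~$\KK^G$, its one input from K-theory is Bott
periodicity for a faithful character~$x$ of~$G$.  This shows that the
cone of $1-x\in\Rep(G)$ is built from $\Cont(G)$.  If $1-x\notin\gp$,
then $\Rep(G)_\gp$ is a principal ideal domain, and we identify~$\cat P$
by decomposing K-theory into cyclic modules.  If $1-x\in\gp$, then
$\Cont(G)\notin\cat P$.  Tensoring with $\Cont(G)$ makes every action
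trivial, so the same argument applies over~$\bbZ$.

The ingredients have precedents.  The case distinction corresponds to
the one in \cite{BS17,DM21}.  Inverting the Euler class $1-x$ to discard
free orbits is the classical idea of the localization theorem in
equivariant K-theory \cite[\S4]{Seg68}, and it is the usual way to
compute the geometric fixed points of~$KU_G$.  Realizing cyclic modules
by cones is familiar from~\cite{RS87}, and Proposition~\ref{Prop:PID} is
an elementary local form of the results on coefficient rings of
dimension at most one in \cite{Del10,DT12,DS16}.  Finally, descriptions
such as Theorem~\ref{Thm:primes} are known to follow once the comparison
map is a homeomorphism \cite[Prop.\,2.10]{Lau23}.  The simplification
comes from proving this description first, using the Euler class
directly in~$\KK^G$.

\section{Compact cell algebras and their K-theory}
\label{sec:prelim}

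From now on $G$ is cyclic of prime order~$p$ or trivial.  We write
\[
  R:=\Rep(G)=\bbZ[x]/(x^{|G|}-1),
\]
where $x$ is a faithful character.  The facts recalled before
Notation~\ref{Not:N} are standard; see \cite[\S\S2--3]{MN06} and
\cite[\S2]{Del14}.

The tensor product of $\KK^G$ is the minimal one with the diagonal
action, and its unit is $\unit=\bbC$.  The suspension
$\Sigma=\Cont_0(\bbR)\otimes-$ satisfies $\Sigma^2\cong\id$, so we grade
everything by~$\bbZ/2$.  We write $\cone(f)$ for the third object of a
distinguished triangle $A\xrightarrow{f}B\to\cone(f)\to\Sigma A$.  An
extension $I\rightarrowtail A\twoheadrightarrow B$ with an equivariant
completely positive contractive section yields a distinguished triangle
$I\to A\to B\to\Sigma I$.

Equivariant K-theory is the functor $\Kth^G_*=\KK^G_*(\unit,-)$, and
\[
  \Kth^G_0(\unit)=R,\qquad \Kth^G_1(\unit)=0.
\]
The ring $R$ acts on all morphism groups through the tensor product.
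Composition and tensor product of morphisms are $R$-bilinear, and for
$r\in R$ and any object~$A$ there is a distinguished triangle
\begin{equation}
  \label{eq:koszul}
  A\xrightarrow{\;r\cdot\id_A\;}A\longrightarrow\cone(r)\otimes A
  \longrightarrow\Sigma A.
\end{equation}

Write $\Thick(\cdots)$ for the smallest triangulated subcategory that
contains the given objects and is closed under retracts.  The bootstrap
category $\Cell(G)$ is the localizing subcategory generated by $\unit$
and $\Cont(G)$.  Its compact objects form the tensor triangulated
category
\[
  \Cell(G)^c=\Thick(\unit,\Cont(G))
\]
(see \cite[Prop.\,2.9]{Del14}).  We shall only use this last
description.

\begin{Rem}
  Forgetting the action and imposing the trivial action are exact tensor
  functors $\Res\colon\Cell(G)^c\to\Cell(1)^c$ and
  $\Infl\colon\Cell(1)^c\to\Cell(G)^c$.  Sending a function
  $f\colon G\to A$ to $g\mapsto g^{-1}\cdot f(g)$ defines an isomorphism
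  of $G$-C*-algebras
  \begin{equation}
    \label{eq:untwist}
    \Cont(G)\otimes A\cong\Cont(G)\otimes\Infl\Res A.
  \end{equation}
  Since induction is left adjoint to restriction, there is also an
  isomorphism
  \[
    \KK^G_*(\Cont(G),A)\cong\Kth_*(A),
  \]
  natural in~$A$.  Naturality for $r\cdot\id_A$ shows that $r\in R$ acts
  on this group as multiplication by $\dim r$.  In particular, $1-x$
  acts as zero.
\end{Rem}

\begin{Not}
  \label{Not:N}
  For $A\in\Cell(G)^c$, put
  \[
    M(A):=\KK^G_*(\unit\oplus\Cont(G),A)
    \cong\Kth^G_*(A)\oplus\Kth_*(A).
  \]
  This $R$-module is finitely generated for $A=\unit$ and $A=\Cont(G)$,
  hence for all~$A$, as $R$ is Noetherian.  For $\gp\in\Spec R$, put
  \[
    \cat N_\gp:=\{A\in\Cell(G)^c\mid M(A)_\gp=0\}.
  \]
\end{Not}

\begin{Lem}
  \label{Lem:N}
  Let $\gp\in\Spec R$, $A\in\Cell(G)^c$ and $r\in R$.
  \begin{enumerate}[\rm(1)]
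  \item $A\in\cat N_\gp$ if and only if $s\cdot\id_A=0$ for some
    $s\in R\smallsetminus\gp$.  Moreover, $\cat N_\gp$ is a thick tensor
    ideal which does not contain~$\unit$.
  \item $\cone(r)\otimes A\in\cat N_\gp$ if and only if $r\notin\gp$ or
    $A\in\cat N_\gp$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  (1) The objects $X$ with $\KK^G_*(X,A)_\gp=0$ form a thick
  subcategory.  If $A\in\cat N_\gp$, it contains $\unit$ and $\Cont(G)$,
  hence also~$A$.  So some $s\notin\gp$ kills~$\id_A$.  Conversely, such
  an~$s$ kills $M(A)$.  The subcategory $\cat N_\gp$ is thick by its
  definition, it is a tensor ideal by the criterion just proved, and it
  does not contain $\unit$ because $R_\gp\neq0$.

  (2) By \eqref{eq:koszul}, the module $M(\cone(r)\otimes A)_\gp$
  vanishes exactly when $r$ acts bijectively on $M(A)_\gp$.  This is
  automatic for $r\notin\gp$.  For $r\in\gp$ it is equivalent to
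  $M(A)_\gp=0$, by Nakayama's lemma.
\end{proof}

\section{The cone of the Euler class}
\label{sec:euler}

Let $G=\bbZ/p\bbZ$, and let $V$ be the complex plane with $G$ acting
through~$x$.  Equivariant Bott periodicity says that the Bott class
\[
  \beta_V\in\KK^G(\bbC,\Cont_0(V))
\]
is invertible \cite[\S5]{Kas80}.  Its restriction to the origin is the
Euler class of~$V$:
\begin{equation}
  \label{eq:euler}
  \ev_0\circ\beta_V=1-x
\end{equation}
(see \cite[\S3]{Seg68}; the dual convention gives the unit multiple
$1-x^{-1}$).

\begin{Lem}
  \label{Lem:euler}
  The object $\cone(1-x)$ belongs to $\Thick(\Cont(G))$.
\end{Lem}

\begin{proof}
  The $p$ open rays through the $p$-th roots of unity form a closed
  subspace of $V\smallsetminus\{0\}$ which is $G$-homeomorphic to
  $G\times\bbR$.  Its complement consists of $p$ open sectors and is
  $G$-homeomorphic to $G\times\bbR^2$.  We obtain two extensions
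  \begin{gather*}
    \Sigma^2\Cont(G)\rightarrowtail\Cont_0(V\smallsetminus\{0\})
    \twoheadrightarrow\Sigma\Cont(G),\\
    \Cont_0(V\smallsetminus\{0\})\rightarrowtail\Cont_0(V)
    \overset{\ev_0}{\twoheadrightarrow}\bbC.
  \end{gather*}
  Both have equivariant completely positive contractive sections, given
  by linear interpolation in the angle and by
  $\lambda\mapsto\lambda e^{-|z|}$, respectively.  The first extension
  shows that $\Cont_0(V\smallsetminus\{0\})\in\Thick(\Cont(G))$.  The
  second, together with \eqref{eq:euler} and the invertibility
  of~$\beta_V$, gives
  $\cone(1-x)\cong\cone(\ev_0)\cong\Sigma\Cont_0(V\smallsetminus\{0\})$.
\end{proof}

\section{Primes and the comparison map}
\label{sec:ttg}

A \emph{prime} of $\Cell(G)^c$ is a proper thick tensor ideal~$\cat P$
such that $A\otimes B\in\cat P$ forces $A\in\cat P$ or $B\in\cat P$.
The primes are the points of $\Spc\Cell(G)^c$.  The closed subsets of
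this space are the intersections of the sets
$\supp(A)=\{\cat P\mid A\notin\cat P\}$.  By \cite[\S5]{Bal10}, the
formula
\begin{equation}
  \label{eq:rho}
  \rho_G(\cat P)=\{r\in R\mid\cone(r)\notin\cat P\}
\end{equation}
defines a continuous map to $\Spec R$.

\begin{Rem}[{\cite[Lem.\,2.2]{Bal05}}]
  \label{Rem:zorn}
  Zorn's lemma produces primes as it does in commutative algebra.  Let
  $\cat S$ be a class of objects which contains~$\unit$ and is closed
  under tensor products.  Then every thick tensor ideal disjoint
  from~$\cat S$ lies in a prime disjoint from~$\cat S$.
\end{Rem}

Theorem~\ref{Thm:primes} asserts that $\cat P=\cat N_{\rho_G(\cat P)}$.
One inclusion is formal.

\begin{Lem}
  \label{Lem:easy}
  If $\cat P$ is a prime and $\gp=\rho_G(\cat P)$, then
  $\cat N_\gp\subseteq\cat P$.
\end{Lem}

\begin{proof}
  Let $A\in\cat N_\gp$, and choose $s\notin\gp$ with $s\cdot\id_A=0$ by
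  Lemma~\ref{Lem:N}\,(1).  Then $A$ is a retract of $\cone(s)\otimes A$
  by~\eqref{eq:koszul}, and $\cone(s)\in\cat P$ by~\eqref{eq:rho}.
\end{proof}

\section{Computation of the primes}
\label{sec:spc}

We begin with the cases where the local ring $R_\gp$ is a principal
ideal domain.

\begin{Prop}
  \label{Prop:PID}
  Let $\cat P$ be a prime of $\Cell(G)^c$ and let $\gp=\rho_G(\cat P)$.
  If $G$ is trivial or $1-x\notin\gp$, then $\cat P=\cat N_\gp$.
\end{Prop}

\begin{proof}
  If $G$ is trivial, then $R=\bbZ$ and $\Kth_*=\Kth^G_*$.  If
  $1-x\notin\gp$, then localization at~$\gp$ kills everything
  annihilated by $1-x$.  This includes all the modules $\Kth_*(A)$ and
  the element $1+x+\dots+x^{p-1}$.  So $R_\gp$ is a local ring of the
  Dedekind domain $\bbZ[\zeta_p]$, where $\zeta_p=e^{2\pi i/p}$.  In
  both cases, therefore, $R_\gp$ is a principal ideal domain and
  \begin{equation}
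    \label{eq:detect}
    \cat N_\gp=\{A\mid\Kth^G_*(A)_\gp=0\}.
  \end{equation}

  Let $A\in\cat P$.  Decompose the finitely generated $R_\gp$-module
  $\Kth^G_*(A)_\gp$ into nonzero cyclic modules,
  \[
    \Kth^G_*(A)_\gp=\bigoplus_{i=1}^m R_\gp\,a_i,
    \qquad R_\gp\,a_i\cong R_\gp/(r_i),
  \]
  with $a_i$ homogeneous of degree~$d_i$.  By \eqref{eq:detect} and
  Lemma~\ref{Lem:easy}, it suffices to show that $m=0$.  After
  multiplying $a_i$ and $r_i$ by elements outside~$\gp$, we may assume
  that $a_i$ is a morphism $\Sigma^{d_i}\unit\to A$, that $r_i\in R$,
  and that $r_ia_i=0$ holds before localization.  The summands are
  nonzero, so $r_i\in\gp$.

  Put $B_i:=\unit$ if $r_i$ vanishes in~$R_\gp$, and $B_i:=\cone(r_i)$
  otherwise.  Then $B_i\notin\cat P$, in the first case because $\cat P$
  is proper and in the second by~\eqref{eq:rho}.  In both cases
  $\Kth^G_*(B_i)_\gp$ is $R_\gp/(r_i)$, placed in degree zero and
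  generated by the canonical map $\unit\to B_i$.  For the cone, this
  follows from the long exact sequence, because $\Kth^G_1(\unit)=0$ and
  $r_i$ acts injectively on the domain~$R_\gp$.

  Since $r_ia_i=0$, each $a_i$ extends along
  $\Sigma^{d_i}\unit\to\Sigma^{d_i}B_i$.  These extensions add up to a
  morphism
  \[
    f\colon\bigoplus_{i=1}^m\Sigma^{d_i}B_i\longrightarrow A
  \]
  for which $\Kth^G_*(f)_\gp$ is bijective.  Hence
  $\cone(f)\in\cat N_\gp\subseteq\cat P$, by \eqref{eq:detect} and
  Lemma~\ref{Lem:easy}.  As $A\in\cat P$, the source of~$f$ and all its
  summands lie in~$\cat P$.  But no $B_i$ does, so $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{Thm:primes}}]
  By Proposition~\ref{Prop:PID} and Lemma~\ref{Lem:easy}, it remains to
  show that $\cat P\subseteq\cat N_\gp$ when $1-x\in\gp$.  In this case
  $\cone(1-x)\notin\cat P$, so $\Cont(G)\notin\cat P$ by
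  Lemma~\ref{Lem:euler}.

  Let $A\in\cat P$.  By \eqref{eq:untwist} we have
  $\Cont(G)\otimes\Infl\Res A\in\cat P$, and therefore
  $\Infl\Res A\in\cat P$.  In other words, $\Res A$ belongs to the prime
  $\cat Q:=\Infl^{-1}(\cat P)$ of $\Cell(1)^c$.  Since
  $\Infl\cone(n)\cong\cone(n)$ for $n\in\bbZ$, we have
  $\rho_1(\cat Q)=\gp\cap\bbZ$.  Proposition~\ref{Prop:PID} and
  Lemma~\ref{Lem:N}\,(1), applied to the trivial group, give an integer
  $n\notin\gp$ with $n\cdot\id_{\Res A}=0$.

  By \eqref{eq:untwist} again, $n$ kills the identity of
  $\Cont(G)\otimes A$.  So the thick subcategory
  $\{X\mid X\otimes A\in\cat N_\gp\}$ contains $\Cont(G)$, and by
  Lemma~\ref{Lem:euler} it contains $\cone(1-x)$.  As $1-x\in\gp$,
  Lemma~\ref{Lem:N}\,(2) yields $A\in\cat N_\gp$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{Thm:main}}]
  Theorem~\ref{Thm:primes} recovers $\cat P$ from $\rho_G(\cat P)$, so
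  $\rho_G$ is injective.

  Surjectivity is a special case of \cite[Cor.\,7.4]{Bal10}, but it is
  quickly proved here.  Given $\gp\in\Spec R$, let $\cat S$ consist of
  the objects $\cone(r_1)\otimes\dots\otimes\cone(r_k)$ with $k\geq0$
  and all $r_j\in\gp$.  By Lemma~\ref{Lem:N} and induction on~$k$, the
  ideal $\cat N_\gp$ is disjoint from~$\cat S$.  By the same lemma, it
  contains $\cone(s)$ for every $s\notin\gp$.  Remark~\ref{Rem:zorn}
  provides a prime $\cat P\supseteq\cat N_\gp$ disjoint from~$\cat S$,
  and $\rho_G(\cat P)=\gp$ by~\eqref{eq:rho}.

  Thus $\rho_G$ is a continuous bijection.  By Theorem~\ref{Thm:primes},
  it maps $\supp(A)$ onto $\Supp M(A)$, which is closed because $M(A)$
  is finitely generated.  Every closed subset of $\Spc\Cell(G)^c$ is an
  intersection of sets $\supp(A)$, and bijections preserve
  intersections.  So $\rho_G$ is closed, and hence a homeomorphism.
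\end{proof}

\begin{Rem}
  Lemma~\ref{Lem:euler} also explains the ring that is computed in
  \cite[\S4]{DM21} with K\"ohler's theorem.  Since $1-x$ kills the
  identity of $\Cont(G)$, this algebra is a retract of
  $\cone(1-x)\otimes\Cont(G)$.  So $\Cont(G)$ and $\cone(1-x)$ generate
  the same thick tensor ideal.  By \cite[Thm.\,3.6]{Bal10}, the quotient
  of $\Cell(G)^c$ by this ideal is obtained by inverting $1-x$ in all
  morphism groups.  The endomorphism ring of its unit is therefore
  \[
    R[(1-x)^{-1}]\cong\bbZ[\zeta_p,(1-\zeta_p)^{-1}]
    =\bbZ[\zeta_p,p^{-1}],
  \]
  where the equality holds because $p$ is a unit multiple of
  $(1-\zeta_p)^{p-1}$.
\end{Rem}

\end{document}
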